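\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\operatorname{\mathbf{X}}}
\newcommand{\F}{\operatorname{\mathbf{F}}}
\newcommand{\G}{\operatorname{\mathbf{G}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\Shape}{\mathit{Shape}}
\newcommand{\Suc}{\mathit{Suc}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Rec}{\mathit{Rec}}

\title{A Short Proof that General and Finite\\ PCTL Satisfiability are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
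Chodil and Ku\v{c}era proved that finite satisfiability for PCTL is $\Sigma^0_1$-hard and that general satisfiability is $\Sigma^1_1$-hard. We give a short proof of both results. It does not encode counter values in states and uses no convex geometry. The formula computes ten discounted sums over paths, and one sum-of-squares identity checks all zero tests of a counter at once. Both bounds hold for formulae consisting of an initial condition and an invariant that looks two steps ahead.
\end{abstract}

\section{Introduction}

The logic PCTL \cite{HJ} describes Markov chains by comparing the probabilities of temporal events with rational constants. Some PCTL formulae have only infinite models \cite{BFKK}, so there are two satisfiability problems. \emph{General satisfiability} asks for an arbitrary model, and \emph{finite satisfiability} asks for a model with finitely many states. Chodil and Ku\v{c}era \cite{CK} showed that neither is decidable.

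The main obstacle to such a result is averaging. A formula can relate a probability measured in a state to the \emph{average} of probabilities measured in its successors. If the probabilities encode a counter, the average may be correct although no successor holds the correct value. In \cite{CK,CKicalp}, this is prevented by placing the codes of the integers at the vertices of a convex region and proving that no state can escape from the region.

\medskip\noindent\textbf{Our Contribution.}
We give a proof in which averaging does no harm. Below, $\X$ means ``in the next state'' and $\F^2$ means ``within two steps''.

\begin{theorem}\label{thm-main}
For PCTL formulae $\varphi_1\wedge\G_{=1}\varphi_2$ in which $\varphi_1$ and $\varphi_2$ use no path connectives other than $\X$ and $\F^2$, finite satisfiability is $\Sigma^0_1$-hard and general satisfiability is $\Sigma^1_1$-hard.
\end{theorem}

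It follows that neither the valid nor the finitely valid PCTL formulae are recursively enumerable, so neither set has a sound and complete deductive system. Theorem~\ref{thm-main} is slightly stronger than the main result of \cite{CK}, where $\Sigma^1_1$-hardness is stated with a third conjunct $\G_{=1}\F_{=1}\varphi_3$. That statement follows by taking $\varphi_3\equiv\mathit{true}$.

The idea is as follows. The paths of a model spell out sequences of counter operations. For a path $w$ that ends in a zero test, let $c(w)$ be the value of the tested counter. For $k\in\{-1,0,1\}$, consider the sum $V_k=\sum_w\lambda(w)\,2^{k\,c(w)}$ over all such paths, with suitable weights $\lambda(w)>0$. Each $V_k$ is determined by a contracting linear recurrence. The recurrence involves only averages, and PCTL can express it. Since
\[
V_1-2V_0+V_{-1}\;=\;\sum_w\lambda(w)\bigl(2^{c(w)/2}-2^{-c(w)/2}\bigr)^2,
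\]
the three sums agree exactly when every test on every path is correct. Increment and decrement differ only in a coefficient, and the counters do not interact. This replaces the geometric theorem, the increment construction, and the synchronized products of \cite{CK}. The only results we import are two classical lower bounds for Minsky machines.

\medskip\noindent\textbf{Paper Organization.}
The proof has three steps.
\begin{itemize}
\item[(1)] Section~\ref{sec-prelim} rewrites a Minsky machine so that its only guards are tests for zero.
\item[(2)] Section~\ref{sec-sums} expresses discounted path sums in PCTL.
\item[(3)] Section~\ref{sec-sim} applies the identity above and completes the proof.
\end{itemize}
Section~\ref{sec-fg} is not needed for Theorem~\ref{thm-main}. It shows that the same construction yields the later result of \cite{CKicalp} about formulae with only $\F$ and $\G$.

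\medskip\noindent\textbf{Related Work.}
Satisfiability is decidable for qualitative PCTL (see \cite{BFKK}) and for step-bounded PCTL \cite{ChKa}. Other quantitative fragments with decidable finite satisfiability are given in \cite{KR,CKjcss}. The undecidability of finite satisfiability was published in \cite{CKlics}, and that of general satisfiability in \cite{CKicalp}. Our comparisons refer to the texts \cite{CK,CKicalp}; of the two versions of \cite{CKlics} we have consulted only the abstracts. From \cite{CK} we take the use of Minsky machines and of absorbing auxiliary states, and the device of storing numbers as $\X$-probabilities and relating them by $\F^2$-constraints.

Testing $i=j$ by comparing $2^{-2i}+2^{-2j}$ with $2\cdot2^{-i-j}$ goes back to Freivalds \cite{Fre}. Condon and Lipton \cite{CL} used this test to check counter machines by probabilistic automata; see Rote \cite{Rote} for an exposition. Daviaud et al.\ \cite{Dav} add up non-negative errors of this kind along an input word. Our contribution is to add them up over all paths of an unknown Markov chain and to express the sums in PCTL. The transfer loops in Lemma~\ref{lem-graph} are folklore.

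\section{Preliminaries}\label{sec-prelim}

\subsection{The Logic PCTL}

A \emph{Markov chain} $M=(S,P,v)$ has a finite or countable set $S$ of states, a stochastic matrix $P$, and a set $v(s)$ of atomic propositions for each state $s$, called its \emph{valuation}. A state $t$ is a \emph{successor} of $s$ if $P(s,t)>0$. A \emph{path} is a sequence $w=s_0,\dots,s_n$, with $n\ge0$, such that $P(w)=\prod_{i<n}P(s_i,s_{i+1})$ is positive. Its length is $|w|=n$. Infinite paths are called \emph{runs}, and $\PP_s$ is the usual probability measure on the runs from $s$.

We need only the following part of PCTL:
\[
\varphi::=a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\X_{\bowtie p}\varphi\mid\F^2_{\bowtie p}\varphi\mid\F_{\bowtie p}\varphi .
\]
Here $a$ is an atomic proposition, ${\bowtie}\in\{=,>\}$, and $p\in[0,1]$ is rational. A run $s_0,s_1,\dots$ satisfies $\X\varphi$ if $s_1\models\varphi$. It satisfies $\F^2\varphi$ if $s_n\models\varphi$ for some $n\le2$, and $\F\varphi$ if $s_n\models\varphi$ for some $n$. We put $s\models\X_{\bowtie p}\varphi$ iff $\PP_s(\X\varphi)\bowtie p$, and likewise for $\F^2$ and $\F$. The formula $\G_{=1}\varphi$ stands for $\F_{=0}\neg\varphi$. It holds in $s$ iff $\varphi$ holds in all states reachable from $s$. A \emph{model} of $\varphi$ is a chain with a state satisfying $\varphi$.

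\subsection{Minsky Machines}

A \emph{Minsky machine} $\cM$ has two counters $c_1,c_2$, instructions labeled $1,\dots,m$, and a distinguished label $f$. Each instruction has one of the forms
\begin{itemize}
\item[I.] \textit{inc} $c_j$; \textit{goto} $L$,
\item[II.] \textit{if} $c_j=0$ \textit{then goto} $L$ \textit{else dec} $c_j$; \textit{goto} $L'$,
\end{itemize}
where $L,L'$ are non-empty sets of labels from which the next label is chosen. The machine is \emph{deterministic} if all these sets are singletons. A computation starts at label $1$ with both counters zero, and it is \emph{recurrent} if it visits $f$ infinitely often. Deciding whether $\cM$ has a recurrent computation is
\begin{itemize}
\item[(M1)] $\Sigma^1_1$-hard in general \cite{Harel,AH};
\item[(M2)] $\Sigma^0_1$-hard for deterministic machines whose instruction $f$ is ``\textit{inc} $c_1$; \textit{goto} $\{f\}$''.
\end{itemize}
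The problem in (M2) is the halting problem \cite{Minsky}, with the halting instruction turned into a loop.

We first pass to integer counters that can be required to be zero but cannot be required to be positive.

\begin{definition}[test graph]
A \emph{test graph} $\cG$ is a finite directed graph $(Q,\to)$ without self-loops, whose vertices are called \emph{locations}. It comes with locations $\qin$ and $f$ and, for each $j\in\{1,2,3\}$, an \emph{effect} $\delta_j:Q\to\{-1,0,1\}$ and a set $Z_j\subseteq Q$ of \emph{tests}. A \emph{computation} of $\cG$ is an infinite walk $\qin=q_0\to q_1\to\cdots$ such that for all $n$ and $j$,
\begin{equation}\label{eq-test}
q_n\in Z_j\quad\text{implies}\quad\delta_j(q_0)+\dots+\delta_j(q_{n-1})=0 .
\end{equation}
It is \emph{recurrent} if it visits $f$ infinitely often, and \emph{periodic} if it has only finitely many distinct suffixes.
\end{definition}

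\begin{lemma}\label{lem-graph}
From a Minsky machine $\cM$ one can compute a test graph $\cG$ that has a recurrent computation iff $\cM$ does. If $\cM$ is as in \textup{(M2)}, then every recurrent computation of $\cG$ is periodic.
\end{lemma}

\begin{proof}
Each label becomes a location with no effect and no test. We put $\qin=1$ and keep $f$. A Type~I instruction is replaced by the first program below, and a Type~II instruction by a choice between the other two:
\begin{align*}
&\mathit{inc}_j;\ \textit{goto }L\\
&\mathit{zero}_j;\ \textit{goto }L\\
&\mathit{dec}_j;\ (\mathit{dec}_j;\mathit{inc}_3)^*;\ \mathit{zero}_j;\ (\mathit{inc}_j;\mathit{dec}_3)^*;\ \mathit{zero}_3;\ \textit{goto }L'
\end{align*}
Each occurrence of $\mathit{inc}$, $\mathit{dec}$, or $\mathit{zero}$ is a fresh location that increments, decrements, or tests the indicated counter. A star is a loop that can be taken any number of times, including zero. No self-loops arise.

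Suppose the third program is entered with $c_j=n\ge0$ and $c_3=0$. Its first test is passed iff $n\ge1$ and the first loop is taken $n-1$ times. The second test is then passed iff the second loop is also taken $n-1$ times, which leaves $c_j=n-1$ and $c_3=0$. Hence the walks from one label to the next that pass their tests correspond exactly to the steps of $\cM$. A recurrent computation of $\cG$ visits labels infinitely often, so it is a concatenation of such walks. This proves the equivalence. In the case (M2), a computation that reaches $f$ alternates between two locations from then on.
\end{proof}

\section{Representing Path Sums}\label{sec-sums}

Fix a test graph $\cG$ and a finite set of \emph{registers}. Each register $r$ has a \emph{multiplier} $\mu_r:Q\to\{1,2,4\}$ and a \emph{reward} $\nu_r:Q\to\{0,1\}$. The set $\cA$ of atomic propositions consists of $\ell_q$ and $h_q$ for each location $q$, and $a_{r,1},\dots,a_{r,4}$ for each register $r$. We ignore all other propositions. For $B\subseteq\cA$, let $\ex{B}$ be the conjunction of literals stating that the valuation is $B$.

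A \emph{leaf valuation} consists of exactly one $h_q$ and, for each $r$, at most one $a_{r,i}$. A state with such a valuation is a \emph{leaf}. A state with valuation $\{\ell_q\}$ is a \emph{control state at $q$}. Let $N_q\equiv\bigvee_{q\to q'}\ell_{q'}$, and put
\begin{align*}
\Suc_q&\;\equiv\;\X_{=7/8}h_q\ \wedge\ \X_{=1/8}N_q,\\
\Shape&\;\equiv\;\bigvee_{q\in Q}\bigl(\ex{\{\ell_q\}}\wedge\Suc_q\bigr)\ \vee\bigvee_{B\text{ leaf valuation}}\bigl(\ex{B}\wedge\X_{=1}\ex{B}\bigr).
\end{align*}
A chain is \emph{well-shaped} if all its states satisfy $\Shape$. In such a chain, a control state at $q$ moves with probability $1/8$ to control states at locations following $q$, and with probability $7/8$ to leaves satisfying $h_q$. Once a leaf is entered, the valuation never changes.

A \emph{control path} is a path consisting of control states. For a control state $s$ at $q$, we write $\mu_r(s)$, $\nu_r(s)$, $\delta_j(s)$ for the values at $q$. In a well-shaped chain, the \emph{value} of $r$ in $s$ is
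\begin{equation}\label{eq-value}
V_r(s)\;=\;\frac1{16}\sum_{w=s_0,\dots,s_n}P(w)\,\mu_r(s_0)\cdots\mu_r(s_{n-1})\,\nu_r(s_n),
\end{equation}
where $w$ ranges over all control paths from $s$. Those of length $n$ have total probability $8^{-n}$, so
\begin{equation}\label{eq-bound}
0\;\le\;V_r(s)\;\le\;\frac1{16}\sum_{n\ge0}8^{-n}4^n\;=\;\frac18 .
\end{equation}

We store $V_r(s)$ in four disjoint copies, as the probabilities of $\X a_{r,1},\dots,\X a_{r,4}$. Multiplying by $\mu_r(q)$ then amounts to taking a disjunction of $\mu_r(q)$ copies. Put
\begin{align*}
\theta_{q,r,i}&\;\equiv\;(h_q\wedge\neg a_{r,i})\ \vee\ \bigl(\neg h_q\wedge(a_{r,1}\vee\dots\vee a_{r,\mu_r(q)})\bigr),\\
\Eq&\;\equiv\;\bigwedge_{q,r,i}\Bigl(\ell_q\Rightarrow\F^2_{=\,7/8-\nu_r(q)/16}\ \theta_{q,r,i}\Bigr).
\end{align*}

\begin{lemma}\label{lem-sums}
In a well-shaped chain, $\Eq$ holds in all states iff $\PP_s(\X a_{r,i})=V_r(s)$ for all control states $s$, all registers $r$, and all $i\in\{1,\dots,4\}$.
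\end{lemma}

\begin{proof}
Write $x_{r,i}(s)=\PP_s(\X a_{r,i})$, and let $C$ be the set of control states. For $s\in C$ at $q$, we compute $\PP_s(\F^2\theta_{q,r,i})$. Note that $\theta_{q,r,i}$ is false in every control state. There are two kinds of runs.
\begin{itemize}
\item The first step enters a leaf. This leaf satisfies $h_q$ and the valuation stays the same afterwards, so the run counts iff the leaf does not satisfy $a_{r,i}$. These runs contribute $\frac78-x_{r,i}(s)$.
\item The first step enters some $t\in C$. Since $\cG$ has no self-loops, $t$ is not at $q$, and no successor of $t$ satisfies $h_q$. The run counts iff its next state satisfies one of the mutually exclusive propositions $a_{r,1},\dots,a_{r,\mu_r(q)}$. These runs contribute $P(s,t)\sum_{i'\le\mu_r(q)}x_{r,i'}(t)$.
\end{itemize}
Leaves satisfy $\Eq$ trivially. Hence $\Eq$ holds in all states iff
\begin{equation}\label{eq-system}
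x_{r,i}(s)\;=\;\frac{\nu_r(s)}{16}+\sum_{t\in C}P(s,t)\sum_{i'=1}^{\mu_r(s)}x_{r,i'}(t)
\qquad\text{for all $s\in C$ and all $r,i$.}
\end{equation}
Splitting off the first step in \eqref{eq-value} gives
\begin{equation}\label{eq-rec}
V_r(s)\;=\;\frac{\nu_r(s)}{16}+\sum_{t\in C}P(s,t)\,\mu_r(s)\,V_r(t).
\end{equation}
So \eqref{eq-system} holds if $x_{r,i}=V_r$ for all $r,i$. Conversely, assume \eqref{eq-system}, and let $D\le1$ be the supremum of $|x_{r,i}(s)-V_r(s)|$ over all $r,i$ and $s\in C$. Subtracting \eqref{eq-rec} from \eqref{eq-system} gives $D\le\frac18\cdot4D$. Thus $D=0$.
\end{proof}

\section{Simulating Minsky Machines}\label{sec-sim}

\begin{theorem}\label{thm-sim}
From a test graph $\cG$ one can compute a formula $\Psi$, of the form required in Theorem~\ref{thm-main}, with the following properties.
\begin{itemize}
\item[(A)] If $\Psi$ has a model, then $\cG$ has a recurrent computation.
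\item[(B)] If $\cG$ has a recurrent computation $\omega$, then $\Psi$ has a model. If $\omega$ is also periodic, then $\Psi$ has a finite model.
\end{itemize}
\end{theorem}

To deduce Theorem~\ref{thm-main}, apply this to the test graph that Lemma~\ref{lem-graph} assigns to $\cM$. Then $\Psi$ is satisfiable iff $\cM$ has a recurrent computation, so general satisfiability is $\Sigma^1_1$-hard by (M1). If $\cM$ is as in (M2), then $\Psi$ has a finite model iff $\cM$ has a recurrent computation, so finite satisfiability is $\Sigma^0_1$-hard.

\subsection{Constructing $\Psi$}

We use ten registers.
\begin{itemize}
\item For $j\in\{1,2,3\}$ and $k\in\{-1,0,1\}$, the register $(j,k)$ has multiplier $2^{1+k\delta_j(q)}$ at $q$. Its reward is $1$ exactly on $Z_j$.
\item The register $\rho$ has multiplier $1$ everywhere. Its reward is $1$ exactly at $f$.
\end{itemize}
We abbreviate $a_{r,1}$ to $a_r$ and define
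\[
\Psi\;\equiv\;\Init\ \wedge\ \G_{=1}(\Shape\wedge\Eq\wedge\Rec),
\]
where
\[
\Init\;\equiv\;\ell_{\qin}\wedge\bigwedge_{j,k}\X_{=0}\neg\bigl(a_{(j,k)}\Leftrightarrow a_{(j,0)}\bigr),
\qquad
\Rec\;\equiv\;\bigwedge_{q\in Q}\bigl(\ell_q\Rightarrow\X_{>0}a_\rho\bigr).
\]

\subsection{A Proof of Theorem~\ref{thm-sim}}

Let $s$ be a control state of a well-shaped chain. By \eqref{eq-value}, we have $V_\rho(s)>0$ iff some control path leads from $s$ to a state at $f$. For a control path $w=s_0,\dots,s_n$, let $c_j(w)=\sum_{i<n}\delta_j(s_i)$. Let $W_j(s)$ be the set of control paths from $s$ that end at a location of $Z_j$. Then \eqref{eq-value} reads
\begin{equation}\label{eq-exp}
V_{(j,k)}(s)\;=\;\frac1{16}\sum_{w\in W_j(s)}P(w)\,2^{|w|}\,2^{k\,c_j(w)} .
\end{equation}

\subsubsection{A Proof of Theorem~\ref{thm-sim}~(A)}

Let $s\models\Psi$, and discard the states not reachable from $s$. The chain is now well-shaped, $\Eq$ and $\Rec$ hold everywhere, and $s$ is a control state at $\qin$. By $\Init$ and Lemma~\ref{lem-sums}, the value $V_{(j,k)}(s)$ does not depend on $k$. The series \eqref{eq-exp} converge absolutely by \eqref{eq-bound}, so for each $j$,
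\[
0\;=\;V_{(j,1)}(s)-2V_{(j,0)}(s)+V_{(j,-1)}(s)
\;=\;\frac1{16}\sum_{w\in W_j(s)}P(w)\,2^{|w|}\bigl(2^{c_j(w)/2}-2^{-c_j(w)/2}\bigr)^2 .
\]
Every $P(w)$ is positive. Therefore $c_j(w)=0$ for all $w\in W_j(s)$. This means that the locations along \emph{every} infinite control path from $s$ satisfy \eqref{eq-test}, and so form a computation of $\cG$.

By $\Rec$ and Lemma~\ref{lem-sums}, $V_\rho$ is positive in every control state. So every control path can be extended to one that ends at $f$. It can then be extended by one more step, because every control state has a control successor. Repeating these two extensions gives an infinite control path from $s$ that is at $f$ infinitely often. Its locations form a recurrent computation.\qed

\subsubsection{A Proof of Theorem~\ref{thm-sim}~(B)}

The control states of the model are the distinct suffixes of $\omega$. A suffix $u$ beginning with $q$ has valuation $\{\ell_q\}$. With probability $1/8$, it moves to the suffix obtained by deleting its first location. This already determines the control paths, and hence the numbers $V_r(u)$, which satisfy \eqref{eq-bound}.

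The remaining probability of $u$ is distributed as follows. Cut $[0,\frac78)$ into non-empty half-open intervals at the points $i\,V_r(u)$, for all $r$ and all $i\in\{1,\dots,4\}$. These points lie in $[0,\frac12]$ by \eqref{eq-bound}. For each resulting interval $J$, add a fresh absorbing leaf that is entered from $u$ with probability equal to the length of $J$. Its valuation consists of $h_q$ and those $a_{r,i}$ for which
\[
J\;\subseteq\;\bigl[(i-1)V_r(u),\ i\,V_r(u)\bigr).
\]

The chain is well-shaped and $\PP_u(\X a_{r,i})=V_r(u)$, so $\Eq$ holds everywhere by Lemma~\ref{lem-sums}. Every suffix $u$ contains $f$, so $V_\rho(u)>0$ and $\Rec$ holds everywhere. The control paths from the state $\omega$ spell the prefixes of the computation $\omega$. By \eqref{eq-test} and \eqref{eq-exp}, $V_{(j,k)}(\omega)$ does not depend on $k$. Hence $a_{(j,k)}$ and $a_{(j,0)}$ hold in the same successors of $\omega$, and $\omega\models\Init$. Thus $\omega\models\Psi$.

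Each suffix contributes finitely many leaves, so the model is finite if $\omega$ is periodic.\qed

\section{Removing the Step Bounds}\label{sec-fg}

The proof of Theorem~\ref{thm-main} is complete. We now derive the main result of \cite{CKicalp} from the same formula.

\begin{theorem}
Both bounds of Theorem~\ref{thm-main} also hold for formulae whose only path connectives are $\F$ and $\G$.
\end{theorem}

\begin{proof}
Subdivide every edge of $\cG$ by two locations with no effect and no test. This preserves the conclusions of Lemma~\ref{lem-graph}. The locations can now be colored modulo $3$ so that every edge increases the color by one. Let
\[
N^2_q\equiv\bigvee_{q\to q'\to q''}\ell_{q''},\qquad O_q\equiv\bigvee_{q'\ne q}\ell_{q'} .
\]
We obtain $\Psi'$ from $\Psi$ by the following replacements, where $q$ is the location guarding the subformula:
\[
\begin{array}{lll}
\X_{=1}\ex{B} & \text{becomes} & \G_{=1}\ex{B},\\[.5ex]
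\Suc_q & \text{becomes} & \F_{=1}(h_q\vee N_q)\ \wedge\ \F_{=1/8}O_q\ \wedge\ \F_{=1/8}N_q,\\[.5ex]
\X_{\bowtie0}\theta\ \text{ in $\Init$ and $\Rec$} & \text{becomes} & \F_{\bowtie1/8}(\theta\vee N_q),\\[.5ex]
\F^2_{=p}\theta\ \text{ in $\Eq$} & \text{becomes} & \F_{=p+1/64}(\theta\vee N^2_q).
\end{array}
\]
It suffices to turn a model of either formula into a model of the other without adding states.

Each $\theta$ above is propositional and false in control states. Let $u$ be a control state at $q$ in a well-shaped chain. By the coloring, $N^2_q$ is false in $u$ and in its successors. Distinguishing whether a run enters a leaf within one step, or within two steps, we get
\[
\PP_u\bigl(\F(\theta\vee N_q)\bigr)=\PP_u(\X\theta)+\tfrac18,\qquad
\PP_u\bigl(\F(\theta\vee N^2_q)\bigr)=\PP_u(\F^2\theta)+\tfrac1{64}.
\]
The new version of $\Shape$ also holds throughout a well-shaped chain. So $\Psi$ and $\Psi'$ are equivalent on well-shaped chains, and $\Psi$ implies $\Psi'$.

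Conversely, let $s\models\Psi'$, with all states reachable from $s$. Every state is a control state or a leaf, and the valuation never changes after a leaf. A run from a control state $u$ at $q$ almost surely changes its valuation, by $\F_{=1}(h_q\vee N_q)$. For every control state $u$, redefine $P(u,t)$ as the probability that $t$ is the first state on a run from $u$ whose valuation differs from $v(u)$. By the strong Markov property, this only deletes repeated valuations from runs. It therefore preserves, in every state, the probability of $\F\eta$ for every propositional $\eta$. So all states still satisfy the invariant of $\Psi'$, and $s\models\Psi'$.

It remains to show that the new chain is well-shaped, since then $s\models\Psi$. Let $u$ be a control state at $q$. Its leaf successors satisfy $h_q$, by $\F_{=1}(h_q\vee N_q)$. Its control successors now satisfy $O_q$, so their total probability is $1/8$, by $\F_{=1/8}O_q$. By $\F_{=1/8}N_q$, each of them reaches $N_q$ almost surely. Suppose one of them is at a location $q'$ with $q\not\to q'$. Then $N_q$ implies $O_{q'}$, which that state reaches with probability only $1/8$, a contradiction. Hence $u\models\Suc_q$.
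\end{proof}

\section{Conclusions}

Both lower bounds come from one formula. Its equality constraints define path sums and thereby check the zero tests. Its only strict constraint, $\X_{>0}a_\rho$, enforces recurrence, which is why no separate liveness conjunct is needed. The probability constants of $\Psi$ are $0$, $\frac18$, $\frac{13}{16}$, $\frac78$, and $1$ for every machine, and all its path connectives except the outer $\G_{=1}$ have propositional arguments.

\begin{thebibliography}{99}

\bibitem{AH} R.~Alur and T.~A. Henzinger. A really temporal logic. \emph{J. ACM} 41(1), 1994.

\bibitem{BFKK} T.~Br\'azdil, V.~Forejt, J.~K\v{r}et\'{\i}nsk\'y, and A.~Ku\v{c}era. The satisfiability problem for probabilistic CTL. In \emph{Proc. LICS 2008}, 391--402.

\bibitem{ChKa} S.~Chakraborty and J.-P. Katoen. On the satisfiability of some simple probabilistic logics. In \emph{Proc. LICS 2016}, 56--65.

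\bibitem{CK} M.~Chodil and A.~Ku\v{c}era. The general and finite satisfiability problems for PCTL are undecidable. arXiv:2404.10648, 2024.

\bibitem{CKlics} M.~Chodil and A.~Ku\v{c}era. The finite satisfiability problem for PCTL is undecidable. In \emph{Proc. LICS 2024}. Journal version in \emph{J. ACM}, 2026.

\bibitem{CKjcss} M.~Chodil and A.~Ku\v{c}era. The satisfiability problem for a quantitative fragment of PCTL. \emph{J. Comput. System Sci.} 139, 103478, 2024.

\bibitem{CKicalp} M.~Chodil and A.~Ku\v{c}era. The satisfiability and validity problems for probabilistic computational tree logic are highly undecidable. In \emph{Proc. ICALP 2025}, LIPIcs 334, 151:1--151:20. arXiv:2504.19207.

\bibitem{CL} A.~Condon and R.~J. Lipton. On the complexity of space bounded interactive proofs. In \emph{Proc. FOCS 1989}, 462--467.

\bibitem{Dav} L.~Daviaud, M.~Jurdzi\'nski, R.~Lazi\'c, F.~Mazowiecki, G.~A. P\'erez, and J.~Worrell. When is containment decidable for probabilistic automata? In \emph{Proc. ICALP 2018}. arXiv:1804.09077.

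\bibitem{Fre} R.~Freivalds. Probabilistic two-way machines. In \emph{Proc. MFCS 1981}, LNCS 118, 33--45.

\bibitem{HJ} H.~Hansson and B.~Jonsson. A logic for reasoning about time and reliability. \emph{Formal Aspects of Computing} 6, 512--535, 1994.

\bibitem{Harel} D.~Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. \emph{J. ACM} 33(1), 1986.

\bibitem{KR} J.~K\v{r}et\'{\i}nsk\'y and A.~Rotar. The satisfiability problem for unbounded fragments of probabilistic CTL. In \emph{Proc. CONCUR 2018}, LIPIcs 118, 32:1--32:16.

\bibitem{Minsky} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Rote} G.~Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035, 2024.

\end{thebibliography}

\end{document}
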